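\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\pgen}[2]{\langle #1 \mid #2 \rangle}

\title{Return probability and Hilbertian compression:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gournay showed that a finitely generated group with return probability
$\succeq \exp(-n^\gamma)$ has equivariant Hilbertian compression exponent at least
$(1-\gamma)/(1+\gamma)$. This note gives a short proof which relies on no outside
result; in particular, the Carne--Varopoulos bound is not needed. The embedding is
built from one explicit function, a truncated Green series multiplied by
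$e^{-t|x|}$. Without this factor, the same function gives Gournay's conditional
bound $1-\gamma$.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$ and word length
$|\cdot|$. Let $P=\tfrac12(\delta_e+\mathbf 1_S/|S|)$ be the step distribution of the
lazy random walk, and $P^{(n)}$ its $n^{\text{th}}$ convolution power, with
$P^{(0)}=\delta_e$. The equivariant Hilbertian compression exponent is denoted
$\alpha(G)$; its definition is recalled in \S\ref{sdefi}. The purpose of this note is
to give a simpler proof of the following result of Gournay \cite[Theorem 1.1]{Gou}.

\begin{teo}\label{tmain}
Let $\gamma\geq 0$ and suppose that, for some $K,L>0$,
\begin{equation}\tag{RP}\label{eqrp}
P^{(n)}(e)\geq Le^{-Kn^\gamma}\qquad\text{for all } n\geq 1 .
\end{equation}
Then $\alpha(G)\geq (1-\gamma)/(1+\gamma)$.
\end{teo}

The previous bound, due to Tessera \cite[Proposition 15]{Tes}, was $(1-\gamma)/2$.

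A lower bound on compression follows from unit vectors of $\ell^2G$ which are barely
moved by the generators, yet are far from their translates by long elements. In
\cite{Gou} these vectors are multiples of $P^{(k)}$. The first property is obtained
by selecting a good time $k\in[n,2n]$, through a pigeonhole argument or the
log-convexity of the return probability. The second rests on the off-diagonal bound of
Carne \cite{Car} and Varopoulos \cite{Var}. That is the only earlier proof known to
the author. (The spectral profile, as used by Saloff-Coste \& Zheng \cite{SCZ} and
Peres \& Zheng \cite{PZ}, also produces almost invariant vectors from \eqref{eqrp},
but it controls the cardinality of their support and not its diameter.)

Here the vectors are multiples of
\[
w(x)=e^{-t|x|}\sum_{k=0}^{n-1}e^{kt^2}P^{(k)}(x),
\qquad\text{where } P^{(n)}(e)\geq e^{-nt^2}.
\]
Almost invariance comes from a telescoping sum and the symmetry of $P$. Separation
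from distant translates comes from the triangle inequality for $|\cdot|$. No time has
to be selected, and no off-diagonal estimate is quoted or proved.

The compression bound in \cite[Theorem 1.4]{Gou} assumes that, for some $M,N>0$,
\begin{equation}\tag{OD}\label{eqod}
P^{(n)}(g)\leq Ne^{-M|g|^2/n}P^{(n)}(e)\qquad\text{for all } n\geq1,\ g\in G .
\end{equation}
It follows from the same construction, with the factor $e^{-t|x|}$ left out.

\begin{teo}\label{tod}
Let $0\leq\gamma<1$. Suppose \eqref{eqrp} holds for one generating set of $G$ and
\eqref{eqod} holds for one, not necessarily the same. Then $\alpha(G')\geq 1-\gamma$
for every finitely generated group $G'$ quasi-isometric to $G$.
\end{teo}

In \cite{Gou} this is combined with an inequality of Naor \& Peres
\cite[Theorem 1.1]{NP} to bound the speed of the walk and to get the Liouville
property for $\gamma<1/2$. These consequences have since been established without
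\eqref{eqod}, see \cite{SCZ,PZ}. They are not discussed further here, nor are the
results of \cite{Gou} on volume growth.

\textbf{Origin of the ingredients:} Each step taken separately is classical. Summing
rescaled almost invariant vectors into a cocycle (Lemma \ref{lglue}) is the method of
Bekka, Ch\'erix \& Valette \cite{BCV}, in the quantitative form used by Tessera
\cite{Tes} and Gournay \cite[\S3]{Gou}. Passing from $A^nx\geq\lambda^nx$ to a vector
with $Au\geq\lambda u$ (Lemma \ref{lsub}) is a standard device in the Krein--Rutman
theory of positive operators; see Nussbaum \cite{Nus} for this circle of ideas. A
truncated Green series on a group also appears, for another purpose, in
\cite[\S3]{FM}. Exponential weights as in Lemma \ref{lweight} are familiar from
Brooks \cite{Bro} and Davies \cite{Dav}, and from the Caccioppoli inequalities behind
the theorems of Shnol and Agmon; for graphs see Haeseler \& Keller \cite{HK} and
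Keller \& Pogorzelski \cite{KP}. The contribution of this note is to apply such a
weight to such a series, so that the return probability alone gives both required
properties.

\section{Definitions and preliminaries}\label{sdefi}

\subsection{Translations and the Markov operator}

Functions are real-valued, and $\|\cdot\|$ is the Hilbert norm. The right-regular
representation on $\ell^2G$ is $\rho_gf(x)=f(xg)$. Put $p(x,y)=P(x^{-1}y)$. This
kernel is symmetric, and it vanishes unless $|x|$ and $|y|$ differ by at most $1$.
The Markov operator, also written $P$, is
\[
Pf(x)=\sum_{y}p(x,y)f(y)=\sum_sP(s)\,\rho_sf(x).
\]
It sends $P^{(k)}$ to $P^{(k+1)}$. For a unit vector $v\in\ell^2G$,
\begin{equation}\label{eqnorm}
\|v-\rho_gv\|^2=2-2\pgen{v}{\rho_gv}
\quad\text{and}\quad
\sum_sP(s)\|v-\rho_sv\|^2=2-2\pgen{v}{Pv}.
\end{equation}

\subsection{Compression}

Given an orthogonal representation $\pi$ of $G$ on a Hilbert space $\mathcal H$, a
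\emph{cocycle} is a map $b:G\to\mathcal H$ with $b(gh)=b(g)+\pi_gb(h)$. Cocycles are
the orbit maps of $0$ under affine isometric actions. They are Lipschitz, since
$\|b(x)-b(y)\|=\|b(y^{-1}x)\|\leq|y^{-1}x|\max_{s\in S}\|b(s)\|$. The exponent
$\alpha(G)$ is the supremum of the $\theta\in[0,1]$ for which some cocycle satisfies
$\|b(g)\|\geq c|g|^\theta$ for some $c>0$ and all $g\neq e$. It does not depend
on $S$.

\begin{lem}\label{lglue}
Let $0<a\leq r$ and $C\geq1$. Suppose that for each $n\geq1$ there is a unit vector
$v_n\in\ell^2G$ with
\[
\pgen{v_n}{Pv_n}\geq 1-Cn^{-2a}
\qquad\text{and}\qquad
\pgen{v_n}{\rho_gv_n}\leq\tfrac12\ \text{ whenever } |g|\geq Cn^r .
\]
Then there are a cocycle $b$ and $c>0$ with $\|b(g)\|\geq c|g|^{a/r}/\ln(2|g|)$ for
all $g\neq e$. In particular, $\alpha(G)\geq a/r$.
\end{lem}

\begin{proof}
Let $G$ act by $\rho$ on each summand of a countable Hilbert sum $\mathcal H$ of
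copies of $\ell^2G$, and put
\[
b(g)=(\delta_e-\rho_g\delta_e)\oplus
\bigoplus_{j\geq0}\frac{2^{aj}}{j+1}\,\big(v_{2^j}-\rho_gv_{2^j}\big).
\]
The cocycle identity holds in each coordinate. By \eqref{eqnorm},
\[
\sum_sP(s)\|b(s)\|^2\leq 2+2C\sum_{j\geq0}(j+1)^{-2}<\infty .
\]
So $b(s)\in\mathcal H$ for $s\in S$, and then $b(g)\in\mathcal H$ for all $g$ by the
cocycle identity. If $|g|\geq C$, let $j$ be the largest integer with
$C2^{jr}\leq|g|$. Then $\|v_{2^j}-\rho_gv_{2^j}\|\geq1$, so
\[
\|b(g)\|\geq\frac{2^{aj}}{j+1}\geq\frac{2^{-a}(|g|/C)^{a/r}}{1+r^{-1}\log_2|g|}.
\]
For the finitely many remaining $g\neq e$, the first coordinate gives
$\|b(g)\|\geq\sqrt2$.
\end{proof}

\section{A lower bound from the return probability}\label{sproof}

In the next two lemmas, $n\geq1$ and $t>0$ are such that
$P^{(n)}(e)\geq e^{-nt^2}$, and
\[
u=\sum_{k=0}^{n-1}e^{kt^2}P^{(k)},\qquad w(x)=e^{-t|x|}u(x).
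\]
Both functions are non-negative and finitely supported. Moreover
$w(e)=u(e)\geq1$ and $\sum_xu(x)\leq ne^{nt^2}$.

\begin{lem}\label{lsub}
$Pu\geq e^{-t^2}u$ at every point of $G$.
\end{lem}

\begin{proof}
The sum telescopes: $e^{t^2}Pu-u=e^{nt^2}P^{(n)}-\delta_e\geq0$.
\end{proof}

\begin{lem}\label{lweight}
The unit vector $v=w/\|w\|$ satisfies
\[
\pgen{v}{Pv}\geq1-\tfrac32t^2
\qquad\text{and}\qquad
\pgen{v}{\rho_gv}\leq n^2e^{2nt^2-t|g|}\ \text{ for all } g\in G.
\]
\end{lem}

\begin{proof}
Multiply Lemma \ref{lsub} by $e^{-2t|x|}u(x)$, sum over $x$, and average the result
with the one obtained by exchanging $x$ and $y$:
\begin{align*}
e^{-t^2}\|w\|^2
&\leq\sum_{x,y}p(x,y)\,w(x)w(y)\,e^{t(|y|-|x|)}\\
&=\sum_{x,y}p(x,y)\,w(x)w(y)\cosh\big(t(|y|-|x|)\big)
\;\leq\;\cosh(t)\,\pgen{w}{Pw}.
\end{align*}
As $\cosh t\leq e^{t^2/2}$, this gives
$\pgen{v}{Pv}\geq e^{-3t^2/2}\geq1-\tfrac32t^2$. Next, since $\|w\|\geq1$ and
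$|x|+|xg|\geq|g|$,
\[
\pgen{v}{\rho_gv}\leq\sum_xe^{-t(|x|+|xg|)}u(x)u(xg)
\leq e^{-t|g|}\Big(\sum_xu(x)\Big)^2\leq n^2e^{2nt^2-t|g|}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
One may assume $0<\gamma<1$: the claim is empty for $\gamma\geq1$, and the case
$\gamma=0$ follows by letting $\gamma\downarrow0$. Replacing $K$ by $K+|\ln L|$, one
may also assume $L=1$. For each $n\geq1$, Lemma \ref{lweight} then applies with
$t=\sqrt K\,n^{-(1-\gamma)/2}$, because $nt^2=Kn^\gamma$. The resulting vector $v_n$
satisfies
\[
\pgen{v_n}{Pv_n}\geq1-\tfrac32Kn^{-(1-\gamma)},
\]
and $\pgen{v_n}{\rho_gv_n}\leq\frac12$ as soon as $t|g|\geq2Kn^\gamma+\ln(2n^2)$.
Since $\ln(2n^2)\leq(1+2/\gamma)n^\gamma$, the last condition holds for
$|g|\geq Cn^{(1+\gamma)/2}$, with $C$ depending only on $K$ and $\gamma$. Apply Lemma
\ref{lglue} with $a=(1-\gamma)/2$ and $r=(1+\gamma)/2$.
\end{proof}

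\begin{rem}
For $0<\gamma<1$, the proof yields a single cocycle with
$\|b(g)\|\geq c|g|^{(1-\gamma)/(1+\gamma)}/\ln(2|g|)$ for all $g\neq e$.
\hfill$\Diamond$
\end{rem}

As in \cite{Gou}, changing the generating set or the group in Theorem \ref{tod}
requires three known facts. None of them was used above.
\begin{itemize}\setlength{\itemsep}{0ex}
\item[(i)] If $P_1,P_2$ are the lazy walks of two generating sets, there is an
integer $A\geq1$ with $P_1^{(2n)}(e)\geq A^{-1}P_2^{(2An)}(e)$ for all $n\geq1$
(Pittet \& Saloff-Coste \cite{PSC}).
\item[(ii)] If $P^{(2n)}(e)^{1/n}\to1$, then $G$ is amenable (Kesten \cite{Kes}).
\item[(iii)] For an amenable group, $\alpha$ equals the non-equivariant compression
exponent, defined using all Lipschitz maps to Hilbert space (Gromov; see de Cornulier,
Tessera \& Valette \cite[Proposition 4.4]{CTV}). Hence $\alpha$ is a quasi-isometry
invariant of amenable groups.
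\end{itemize}

\begin{proof}[Proof of Theorem \ref{tod}]
By (ii), (iii) and the invariance of amenability under quasi-isometry, it suffices to
treat $G'=G$. By (i) and $P^{(2n+1)}(e)\geq\frac12P^{(2n)}(e)$, condition
\eqref{eqrp} holds, with other constants, for the generating set satisfying
\eqref{eqod}. Make the same reductions and the same choice of $t$ as before, but take
$v_n=u/\|u\|$. Lemma \ref{lsub} gives
$\pgen{v_n}{Pv_n}\geq e^{-t^2}\geq1-Kn^{-(1-\gamma)}$. By symmetry,
$\pgen{P^{(j)}}{\rho_gP^{(k)}}=P^{(j+k)}(g)$. So, for $g\neq e$, applying
\eqref{eqod} to each term with $j+k\geq1$ gives
\[
\pgen{u}{\rho_gu}=\sum_{0\leq j,k<n}e^{(j+k)t^2}P^{(j+k)}(g)
\leq Ne^{-M|g|^2/(2n)}\,\|u\|^2 .
\]
Thus $\pgen{v_n}{\rho_gv_n}\leq\frac12$ for $|g|\geq Cn^{1/2}$, with $C$ depending
only on $M$ and $N$. Apply Lemma \ref{lglue} with $a=(1-\gamma)/2$ and $r=1/2$.
\end{proof}

\end{document}
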